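\documentclass[10pt,a4paper]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,geometry}
\usepackage[linktoc=page]{hyperref}

\newtheorem{prop}{Proposition}[section]
\newtheorem{lemma}[prop]{Lemma}
\newtheorem{cor}[prop]{Corollary}
\newtheorem{teo}[prop]{Theorem}
\newtheorem*{main-teo}{Main Theorem}
\newtheorem*{teo*}{Theorem}
\theoremstyle{definition}
\newtheorem{Def}[prop]{Definition}
\newtheorem{es}[prop]{Example}
\newtheorem{question}[prop]{Question}
\numberwithin{equation}{section}

\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\crk}{crk}
\DeclareMathOperator{\ncrk}{ncrk}
\DeclareMathOperator{\gcr}{gcr}
\DeclareMathOperator{\cac}{cr}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Mat}{Mat}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\im}{Im}
\newcommand{\C}{\mathbb C}
\newcommand{\PP}{\mathbb P}

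\title{Linear rank methods\\ and Grassmann cactus varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent A lower bound for border rank that comes from a matrix of linear forms never exceeds the cactus rank. Buczy\'nski asked whether this barrier has a version for the Grassmann cactus rank, which can be smaller. We answer the question. The barrier holds once the rank of the matrix on simple tensors is replaced by a noncommutative rank. With the usual rank it holds up to a factor $2$, and tensors built from Clifford matrices show that this factor is optimal. For linear series of dimension $m$ in the span of a scheme of degree $r$, the barrier holds without loss on all smooth varieties exactly when $m\leq 2$ or $r\leq 7$.
\end{abstract}

\tableofcontents

\section*{Introduction}

Let $Y\subset\PP(W)$ be a smooth, irreducible, non-degenerate complex projective variety. The \emph{rank} of $T\in W$ is the least number of points of $Y$ spanning a space that contains $T$. Allowing finite subschemes of $Y$, counted with their degree, gives the \emph{cactus rank} $\cac(T)$. The closures of the loci where these invariants are at most $r$ are the \emph{secant} and \emph{cactus} varieties of $Y$ \cite{BB14}. They define the \emph{border rank} and the \emph{border cactus rank}.

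Most lower bounds for border rank come from a \emph{rank method}, that is, a nonzero linear map $\varphi$ from $W$ to a space of matrices. If $\crk\varphi$ is the largest rank of $\varphi$ on the cone over $Y$, then the border rank of $T$ is at least
\[
b_\varphi(T):=\frac{\rk\varphi(T)}{\crk\varphi}\ .
\]
Catalecticants, Strassen's equations \cite{Str83} and Koszul flattenings \cite{LO13} are of this kind. All of them meet the \emph{cactus barrier} $b_\varphi(T)\leq\cac(T)$. This was proved by Ga\l\k{a}zka \cite{Gal17} for methods given by vector bundles, and by Buczy\'nski \cite{Buc26} in general. Closely related numerical barriers appear in \cite{EGOW18,GMOW19}. Determinantal equations that pass the cactus barrier were found in \cite{DoM26}, using matrices that depend nonlinearly on $T$.

Suppose now that $Y=\PP(A)\times X\subset\PP(A\otimes V)$ is a Segre product, with $\dim A=m$. A tensor $T\in A\otimes V$ determines the linear series $E_T=T(A^*)\subset V$. The rank of $T$ equals the least number of points of $X$ whose span contains $E_T$, see \cite{BuL13}. The analogous invariant for schemes is the \emph{Grassmann cactus rank}
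\[
\gcr(T):=\min\{\deg Z \mid Z\subset X \text{ finite},\ E_T\subset\langle Z\rangle\}\ .
\]
It is at most $\cac(T)$, and it can be smaller. For $n\times n\times n$ tensors, the local construction of \cite{BR13} gives the upper bounds $6n-4$ for $\cac$ and $3n-1$ for $\gcr$. In \cite{Buc26}, Buczy\'nski asks whether some version of the barrier holds with Grassmann cactus varieties in place of cactus varieties.

We determine which version holds. For each $x$ in the cone over $X$, the matrix $\varphi(a\otimes x)$ is linear in $a\in A$. We write $\ncrk\varphi$ for the largest noncommutative rank of these linear matrices (cf.\ Sec.\ \ref{sec:prelim}). We write $\mathfrak G_r\subset A\otimes V$ for the Zariski closure of the tensors with $\gcr\leq r$. The following statement collects Theorem \ref{thm:barrier}, Corollary \ref{cor:two} and Theorem \ref{thm:clifford}.

\begin{main-teo}
For every smooth $X$, every rank method $\varphi$ on $\PP(A)\times X$ and every $T\in\mathfrak G_r$,
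\[
\rk\varphi(T)\leq r\cdot\ncrk\varphi\ ,\qquad\text{and hence}\qquad b_\varphi(T)\leq 2r\ .
\]
The factor $2$ cannot be lowered, even for tensors of order three. For every $p\geq1$ there is an explicit such tensor $T$, and a Koszul flattening $\varphi$, with
\[
\gcr(T)\leq 4^p+2p+2\ ,\qquad b_\varphi(T)=\frac{2p+1}{p+1}\,(4^p+2)\ .
\]
\end{main-teo}

Noncommutative rank accounts for the whole loss, for each value of $m$. Let $\rho_m$ be the supremum of the ratio of noncommutative rank to rank, over all nonzero linear matrices in $m$ variables.

\begin{teo*}[Theorem \ref{thm:constant}]
For $\dim A=m$, the least constant $c$ such that $b_\varphi\leq c\,r$ on $\mathfrak G_r$, for all $X$, $\varphi$ and $r$, is $\rho_m$. It equals $1$ for $m\leq2$, it equals $3/2$ for $m=3$, and it tends to $2$ with $m$.
\end{teo*}

We also locate the first failure of the barrier without loss.

\begin{teo*}[Theorem \ref{thm:threshold}]
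The inequality $b_\varphi\leq r$ holds on $\mathfrak G_r$ for all $X$ and $\varphi$ if and only if $m\leq2$ or $r\leq7$.
\end{teo*}

Several ingredients are known. The proof of the upper bound factors the matrix near a general point and then evaluates at nilpotent arguments, as in the proofs of the earlier barriers \cite{Gal17,GMOW19,Buc26}. Here the factorization is made uniform in $a\in A$. The comparison between the two ranks of a linear matrix goes back to \cite{Fla62,FR04}. Derksen and Makam \cite{DM18} showed that Koszul matrices make their ratio approach $2$, and related this to border rank. Our smallest example has degree $8$. It is one of the non-smoothable algebras with Hilbert function $(1,4,3)$ \cite{IE78}, and the main block of its flattening is the skew matrix whose Pfaffian detects smoothability in \cite{CEVV09}. It was known that such algebras do not have minimal border rank \cite{BL16}, and that they separate Grassmann cactus varieties from Grassmann secant varieties \cite{GMR23}.

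Our examples respect the ordinary cactus barrier, and they give no new record for the border rank of explicit tensors. We do not compute $\rho_m$ for $m\geq4$.

Sec.\ \ref{sec:prelim} contains the background. The noncommutative barrier is proved in Sec.\ \ref{sec:barrier}, and the examples are constructed in Sec.\ \ref{sec:clifford}. The optimal constants and the range of the barrier without loss are determined in Sec.\ \ref{sec:sharp}.

\section*{Notation}

The ground field is $\C$. Throughout, $X\subset\PP(V)$ is smooth, irreducible, projective and non-degenerate, and $\widehat X\subset V$ is its affine cone. We fix a basis $a_1,\ldots,a_m$ of $A$. The span $\langle Z\rangle$ of a subscheme is regarded as a vector subspace of $V$. A \emph{finite algebra} is a commutative unital algebra $R$ of finite dimension. A functional $\lambda\in R^*$ is applied entrywise to vectors and matrices over $R$.

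\section{Preliminaries}\label{sec:prelim}

\paragraph{Spans of finite schemes.} Let $Z=\Spec R\subset X$ be finite. After a trivialization of $\mathcal O(1)|_Z$, the inclusion is given by a vector $\zeta\in V\otimes R$ that satisfies the equations of $\widehat X$ and is nonzero modulo every maximal ideal. Then $\langle Z\rangle=\{\lambda(\zeta)\mid\lambda\in R^*\}$. Thus $E_T\subset\langle Z\rangle$ if and only if
\begin{equation}\label{eq:T}
T=\sum_{i=1}^m a_i\otimes\lambda_i(\zeta)\qquad\text{for some }\lambda_1,\ldots,\lambda_m\in R^*\ .
\end{equation}
The \emph{Grassmann cactus variety} is the closure in $\Gr(m,V)$ of the set of subspaces lying in the span of a scheme of degree at most $r$. If $\dim E_T=m$, then $E_T$ belongs to it exactly when $T\in\mathfrak G_r$.

\paragraph{Noncommutative rank.} A \emph{linear matrix} in $m$ variables is a linear map $B:A\to\Hom(P,Q)$. We put $B_i=B(a_i)$ and
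\begin{align*}
\crk B&:=\max_{a\in A}\ \rk B(a)\ ,\\
\ncrk B&:=\min\{\operatorname{codim}P'+\dim Q' \mid P'\subset P,\ Q'\subset Q,\ B(a)P'\subset Q'\text{ for all }a\in A\}\ .
\end{align*}

\begin{lemma}[\cite{Fla62,FR04}]\label{lem:flanders}
One has $\crk B\leq\ncrk B\leq 2\crk B$.
\end{lemma}
\begin{proof}
The first inequality is immediate. Choose $a_0$ such that $B(a_0)$ has rank $k=\crk B$, and put $P'=\ker B(a_0)$ and $Q'=\im B(a_0)$. Choose $u_1,\ldots,u_k$ mapping to a basis of $Q'$. Suppose that $B(a)u\notin Q'$ for some $u\in P'$ and $a\in A$. For small $\epsilon\neq0$, the images of $u_1,\ldots,u_k,\epsilon^{-1}u$ under $B(a_0+\epsilon a)$ are then independent, which contradicts the maximality of $k$. So $(P',Q')$ is an admissible pair.
\end{proof}

We use two published results, both only in Sec.\ \ref{sec:sharp}. The first describes the noncommutative rank by matrix substitutions, see \cite{IQS17,DM18}.

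\begin{teo}\label{thm:blowup}
For every linear matrix $B$ there are $n\geq1$ and $n\times n$ matrices $N_1,\ldots,N_m$ such that $\rk\sum_iB_i\otimes N_i=n\cdot\ncrk B$.
\end{teo}

By taking direct sums, one may replace $n$ by any multiple. By semicontinuity, a general tuple of that size satisfies $\rk\sum_iB_i\otimes N_i\geq n\cdot\ncrk B$.

\begin{teo}[\cite{Str83}]\label{thm:strassen}
For even $n$, a general tensor in $\C^3\otimes\C^n\otimes\C^n$ has rank $3n/2$.
\end{teo}

\begin{Def}
For a rank method $\varphi:A\otimes V\to\Hom(P,Q)$ and $x\in\widehat X$, let $\varphi_x$ be the linear matrix $a\mapsto\varphi(a\otimes x)$. We set $\ncrk\varphi:=\max_x\ncrk\varphi_x$.
\end{Def}

Since $\crk\varphi=\max_x\crk\varphi_x$, the definition of $\rho_m$ and Lemma \ref{lem:flanders} give
\begin{equation}\label{eq:ratio}
\ncrk\varphi\leq\rho_m\crk\varphi\ ,\qquad 1\leq\rho_m\leq2\ .
\end{equation}
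The sequence $\rho_m$ is nondecreasing. Also $\rho_1=1$, as one sees by taking $P'=P$ and $Q'=\im B_1$.

\section{The noncommutative barrier}\label{sec:barrier}

We fix a rank method $\varphi$ and bases of $P$ and $Q$, and we put $\nu=\ncrk\varphi$. The first step is a rank estimate over a finite algebra.

\begin{lemma}\label{lem:algebra}
Let $R$ be a finite algebra. Let $M_1,\ldots,M_m$ be matrices over $R$ of the form
\[
M_i=U F_i+G_i\,U'\ ,
\]
where $U$ has $t$ columns, $U'$ has $s$ rows, and neither depends on $i$. Then for all $\lambda_1,\ldots,\lambda_m\in R^*$,
\[
\rk\sum_i\lambda_i(M_i)\leq(s+t)\dim R\ .
\]
\end{lemma}
\begin{proof}
Choose a basis $(e_\beta)$ of $R$. Write $U=\sum_\beta U_\beta e_\beta$ and $U'=\sum_\beta U'_\beta e_\beta$ with complex matrices $U_\beta,U'_\beta$. Then
\[
\sum_i\lambda_i(M_i)=\sum_\beta U_\beta\Big(\sum_i\lambda_i(e_\beta F_i)\Big)+\sum_\beta\Big(\sum_i\lambda_i(e_\beta G_i)\Big)U'_\beta\ .
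\]
Each term of the first sum has rank at most $t$, and each term of the second has rank at most $s$.
\end{proof}

Such a presentation of $\varphi$ exists near a general point. Put $\Omega=\widehat X\setminus\{0\}$. This is a smooth irreducible variety, and hence a connected complex manifold.

\begin{lemma}\label{lem:factor}
There are integers $s,t\geq 0$ with $s+t\leq\nu$, a non-empty Euclidean open set $\Omega'\subset\Omega$, and holomorphic matrices $U,U',F_i,G_i$ on $\Omega'$ such that $U$ has $t$ columns, $U'$ has $s$ rows, and
\begin{equation}\label{eq:factor}
\varphi(a_i\otimes x)=U(x)F_i(x)+G_i(x)\,U'(x)\qquad\text{for all }x\in\Omega'\text{ and all }i\ .
\end{equation}
\end{lemma}
\begin{proof}
For $s+t\leq\nu$, consider the algebraic set
\[
I_{s,t}=\{(x,P',Q')\in\Omega\times\Gr(\dim P-s,P)\times\Gr(t,Q)\mid\varphi(A\otimes x)P'\subset Q'\}\ .
\]
By the definition of $\nu$, the images of these finitely many sets cover $\Omega$. So an irreducible component of some $I_{s,t}$ dominates $\Omega$. By generic smoothness, its projection to $\Omega$ is a submersion at some smooth point. It therefore has a holomorphic section $x\mapsto(P'(x),Q'(x))$ over a non-empty open set $\Omega'$.

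After shrinking $\Omega'$, choose invertible holomorphic matrices $g$ and $h$ such that the last $\dim P-s$ columns of $g(x)$ span $P'(x)$ and the first $t$ columns of $h(x)$ span $Q'(x)$. Every nonzero entry of $h^{-1}\varphi(a_i\otimes x)g$ lies in the first $t$ rows or in the first $s$ columns. Split this matrix into its first $t$ rows and the remainder. This gives \eqref{eq:factor}, where $U$ consists of the first $t$ columns of $h$, and $U'$ of the first $s$ rows of $g^{-1}$.
\end{proof}

\begin{teo}\label{thm:barrier}
Every $T\in\mathfrak G_r$ satisfies $\rk\varphi(T)\leq r\cdot\ncrk\varphi$.
\end{teo}
\begin{proof}
The conclusion is a Zariski closed condition, so we may assume that $T$ is given by \eqref{eq:T} with $\dim R\leq r$. The decomposition of $R$ into local factors splits $T$ into a sum of tensors of the same form. Since matrix rank is subadditive, it suffices to prove $\rk\varphi(T)\leq\nu\dim R$ when $R$ is local. Let $\mathfrak m$ be its maximal ideal.

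The support of the scheme need not lie under $\Omega'$, so we move it. Let $J\subset V\otimes R$ be the set of $R$-valued points of $\Omega$. Reduction modulo $\mathfrak m$ maps $J$ onto $\Omega$. A holomorphic function defined near the image of $\xi\in J$ can be evaluated at $\xi$ by its Taylor series, which terminates because $\mathfrak m$ is nilpotent. This evaluation is a homomorphism of $\C$-algebras. In particular, a holomorphic chart on an open set $D\subset\Omega$ identifies the part of $J$ over $D$ with $D\times\mathfrak m^{\oplus\dim\Omega}$. Thus $J$ is a connected complex manifold, and $\zeta\in J$.

Keep the functionals $\lambda_i$ fixed, and put $T_\xi=\sum_ia_i\otimes\lambda_i(\xi)$ for $\xi\in J$. Extending $\varphi$ linearly over $R$, we have
\[
\varphi(T_\xi)=\sum_i\lambda_i\big(\varphi(a_i\otimes\xi)\big)\ .
\]
If $\xi$ lies over $\Omega'$, we evaluate \eqref{eq:factor} at $\xi$ and apply Lemma \ref{lem:algebra}. This gives $\rk\varphi(T_\xi)\leq\nu\dim R$. The minors of $\varphi(T_\xi)$ of size $\nu\dim R+1$ are therefore holomorphic functions on $J$ that vanish on a non-empty open set. Since $J$ is connected, they vanish everywhere, and in particular at $\zeta$.
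\end{proof}

\begin{cor}\label{cor:two}
Every $T\in\mathfrak G_r$ satisfies $b_\varphi(T)\leq\rho_m\,r\leq2r$.
\end{cor}
\begin{proof}
Combine Theorem \ref{thm:barrier} with \eqref{eq:ratio}.
\end{proof}

For $m=1$ this is the ordinary cactus barrier. There is also no loss when the factor $A$ stays on one side of the matrix.

\begin{es}\label{es:onesided}
Let $\psi:V\to\Hom(P_0,Q)$ be a rank method on $X$. Define
\[
\varphi(T):A^*\otimes P_0\to Q\ ,\qquad \alpha\otimes u\mapsto\psi(T(\alpha))u\ .
\]
For $a\neq0$, the image of $\varphi(a\otimes x)$ is $\im\psi(x)$, which does not depend on $a$. So $\ncrk\varphi=\crk\varphi$, and $b_\varphi\leq r$ on $\mathfrak G_r$. The same holds for the transpose of $\varphi$. For tensors of order three, this covers the ordinary flattenings and the Koszul flattenings that take exterior powers of the second or third factor.
\end{es}

\section{Linear series from Clifford matrices}\label{sec:clifford}

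In view of Example \ref{es:onesided}, we now take exterior powers of $A$ itself. We first reduce the computation to one in a finite algebra.

\paragraph{From algebras to linear series.} Let $R$ be a finite algebra of dimension $r$. We say that $X$ is \emph{adapted} to $R$ if the following conditions hold. The variety $X$ is embedded by the complete linear system of a line bundle $L_1\otimes L_2$. It contains a subscheme $Z\simeq\Spec R$, and both restrictions $H^0(X,L_j)\to H^0(Z,L_j|_Z)$ are surjective.

A basis of $R$ embeds $\Spec R$ in $\PP^{r-1}$ in such a way that linear forms restrict isomorphically onto $R$. Hence the following varieties are adapted to $R$:
\begin{enumerate}
\item the Segre variety $\PP^{r-1}\times\PP^{r-1}$, with $Z$ embedded diagonally and $L_1=\mathcal O(1,0)$, $L_2=\mathcal O(0,1)$;
\item the Veronese variety $v_d(\PP^{r-1})$ for any $d\geq2$, with $L_1=\mathcal O(1)$, $L_2=\mathcal O(d-1)$;
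\item any smooth projective variety containing a copy of $\Spec R$, embedded by a sufficiently high power of an ample line bundle.
\end{enumerate}
In the first case, $A\otimes V$ is a space of tensors of order three.

\begin{lemma}\label{lem:realize}
Let $X$ be adapted to $R$, let $\lambda_1,\ldots,\lambda_m\in R^*$, and let $H_i$ be the matrix of the bilinear form $(f,g)\mapsto\lambda_i(fg)$ on $R$. For every nonzero linear matrix $B$, there are a tensor $T$ and a rank method $\varphi$ on $\PP(A)\times X$ with
\[
\gcr(T)\leq r\ ,\qquad\crk\varphi=\crk B\ ,\qquad\rk\varphi(T)=\rk\sum_iB_i\otimes H_i\ .
\]
If the $\lambda_i$ are independent, then $\dim E_T=m$.
\end{lemma}
\begin{proof}
Here $V=H^0(X,L_1\otimes L_2)^*$. For $v\in V$, let $C(v)$ be the matrix of the bilinear form $(s_1,s_2)\mapsto v(s_1s_2)$ on $H^0(X,L_1)\times H^0(X,L_2)$. It has rank at most one for $v\in\widehat X$, with equality at a general point. So
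\[
\varphi(a\otimes v):=B(a)\otimes C(v)
\]
satisfies $\crk\varphi=\crk B$.

Trivialize $L_1$ and $L_2$ on $Z$. Define $v_i\in\langle Z\rangle$ by $v_i(s)=\lambda_i(s|_Z)$, and put $T=\sum_ia_i\otimes v_i$. Then $C(v_i)$ is the pullback of $H_i$ along the two restriction maps. These maps are surjective and do not depend on $i$, which gives the formula for $\rk\varphi(T)$. Finally, $H^0(X,L_1\otimes L_2)\to R$ is surjective, so independent $\lambda_i$ give independent $v_i$.
\end{proof}

\paragraph{Algebras from quadrics.} Given symmetric $n\times n$ matrices $S=(S_1,\ldots,S_m)$, let
\[
R_S:=\C\cdot1\oplus\C^n\oplus\C^m\ .
\]
Write $w_1,\ldots,w_m$ for the standard basis of $\C^m$. Define $u\cdot v=\sum_i(u^{\mathsf T}S_iv)\,w_i$ for $u,v\in\C^n$, and let each $w_i$ annihilate $\C^n\oplus\C^m$. The product is commutative. It is associative because all triple products in $\C^n\oplus\C^m$ vanish. Thus $R_S$ is a local algebra of dimension $n+m+1$.

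Let $\lambda_i\in R_S^*$ be the coefficient of $w_i$. Then
\[
H_i=\begin{pmatrix}0&0&w_i^{\mathsf T}\\0&S_i&0\\w_i&0&0\end{pmatrix} .
\]
The three blocks occupy disjoint rows and disjoint columns. So every linear matrix $B$ satisfies
\begin{equation}\label{eq:blocks}
\rk\sum_iB_i\otimes H_i=\rk\sum_iB_i\otimes S_i+\dim\sum_i\im B_i+\operatorname{codim}\bigcap_i\ker B_i\ .
\end{equation}

\paragraph{Clifford matrices.} Let $m=2p+1$ with $p\geq1$, and let $B$ be the Koszul matrix
\begin{equation}\label{eq:koszul}
B(a):\textstyle\bigwedge^pA\to\bigwedge^{p+1}A\ ,\qquad\eta\mapsto a\wedge\eta\ .
\end{equation}
It is square of size $\binom{2p+1}{p}$, and $\crk B=\binom{2p}{p}$. Put
$\sigma=\left(\begin{smallmatrix}0&1\\1&0\end{smallmatrix}\right)$ and
$\tau=\left(\begin{smallmatrix}1&0\\0&-1\end{smallmatrix}\right)$. For $n=4^p\ell$ with $\ell\geq1$, define
\[
\gamma_i=\tau^{\otimes(i-1)}\otimes\sigma\otimes I_2^{\otimes(2p-i)}\otimes I_\ell\quad(1\leq i\leq2p)\ ,\qquad\gamma_{2p+1}=\tau^{\otimes2p}\otimes I_\ell\ .
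\]
These are real symmetric $n\times n$ matrices with $\gamma_i^2=I_n$ and $\gamma_i\gamma_j=-\gamma_j\gamma_i$ for $i\neq j$.

\begin{lemma}\label{lem:invertible}
The matrix $\sum_iB_i\otimes\gamma_i$ is invertible.
\end{lemma}
\begin{proof}
The matrix is real, so we work on $\bigwedge^\bullet\mathbb R^m\otimes\mathbb R^n$ with its standard inner product. Let $\theta_i$ be exterior multiplication by $a_i$, and let $\iota_i=\theta_i^{\mathsf T}$ be the contraction. For $K=\sum_i\theta_i\otimes\gamma_i$ we have
\[
K^{\mathsf T}K-KK^{\mathsf T}=\sum_{i,j}\big(\iota_j\theta_i\otimes\gamma_j\gamma_i-\theta_i\iota_j\otimes\gamma_i\gamma_j\big)\ .
\]
The terms with $i\neq j$ vanish, since $\iota_j\theta_i=-\theta_i\iota_j$ and $\gamma_j\gamma_i=-\gamma_i\gamma_j$. The remaining sum $\sum_i(\iota_i\theta_i-\theta_i\iota_i)\otimes I_n$ acts in exterior degree $p$ as the scalar $(m-p)-p=1$. For $\xi$ of that degree, we get
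\[
\|K\xi\|^2=\|K^{\mathsf T}\xi\|^2+\|\xi\|^2\ .
\]
Thus $K$ is injective in degree $p$, where it is the square matrix of the statement.
\end{proof}

\begin{teo}\label{thm:clifford}
Let $m=2p+1$ and $n=4^p\ell$, and let $X$ be adapted to $R_\gamma$. There are a tensor $T$ and a Koszul flattening $\varphi$ on $\PP(A)\times X$ with
\[
\gcr(T)\leq n+2p+2\ ,\qquad b_\varphi(T)=\frac{2p+1}{p+1}\,(n+2)\ .
\]
\end{teo}
\begin{proof}
Apply Lemma \ref{lem:realize} to $R_\gamma$ and the matrix \eqref{eq:koszul}. The images of the $B_i$ span $\bigwedge^{p+1}A$, and their kernels have zero intersection. By \eqref{eq:blocks} and Lemma \ref{lem:invertible}, we get $\rk\varphi(T)=(n+2)\binom{2p+1}{p}$. It remains to divide by $\binom{2p}{p}$.
\end{proof}

Taking $\ell=1$ and a Segre variety for $X$ completes the proof of the Main Theorem.

\begin{es}\label{es:eight}
For $p=\ell=1$, the three matrices are $\sigma\otimes I_2$, $\tau\otimes\sigma$ and $\tau\otimes\tau$. They are independent, so $R_\gamma$ has Hilbert function $(1,4,3)$ and embedding dimension $4$. Here $\gcr(T)\leq8$, whereas $\rk\varphi(T)=12+3+3=18$ and $\crk\varphi=2$. Hence $b_\varphi(T)=9$.
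\end{es}

\section{Sharpness of the barrier}\label{sec:sharp}

\paragraph{The optimal constant.} For $\dim A=m$, let $c_m$ be the supremum of $b_\varphi(T)/r$ over all $X$, $\varphi$, $r\geq1$ and $T\in\mathfrak G_r$.

\begin{teo}\label{thm:constant}
For every $m$ one has $c_m=\rho_m$. The supremum is unchanged if $X$ ranges only over Segre products of two projective spaces, or only over Veronese varieties of a fixed degree $d\geq2$. Moreover,
\[
c_1=c_2=1\ ,\qquad c_3=\tfrac32\ ,\qquad 2-\frac1{p+1}\leq c_{2p+1}\leq c_{2p+2}\leq2\ .
\]
\end{teo}
\begin{proof}
Corollary \ref{cor:two} gives $c_m\leq\rho_m$. Conversely, let $B$ be a nonzero linear matrix in $m$ variables, and put $\nu=\ncrk B$. By Theorem \ref{thm:blowup}, for a suitable even $n$, a general tuple of $n\times n$ matrices satisfies both
\begin{equation}\label{eq:generic}
\rk\sum_iB_i\otimes N_i\geq n\nu\qquad\text{and}\qquad\rk\sum_iB_i\otimes N_i^{\mathsf T}\geq n\nu\ .
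\end{equation}
Let $S_i$ be the direct sum of $\ell$ copies of the symmetric matrix
$\left(\begin{smallmatrix}0&N_i\\N_i^{\mathsf T}&0\end{smallmatrix}\right)$. The algebra $R_S$ has dimension $r=2n\ell+m+1$. For any $X$ adapted to it, Lemma \ref{lem:realize} and \eqref{eq:blocks} give $T\in\mathfrak G_r$ and $\varphi$ with
\[
\frac{b_\varphi(T)}{r}\geq\frac{2n\ell}{2n\ell+m+1}\cdot\frac{\nu}{\crk B}\ .
\]
Letting $\ell\to\infty$ proves $c_m\geq\rho_m$, already for Segre varieties or for Veronese varieties.

Suppose that the general tensor $\sum_ia_i\otimes N_i$ has rank $g$. Then $\sum_iB_i\otimes N_i$ is a sum of $g$ matrices $B(a)\otimes N$ with $\rk N=1$. So \eqref{eq:generic} gives $n\nu\leq g\crk B$. For $m=2$ we have $g=n$, since $N_1^{-1}N_2$ is diagonalizable. For $m=3$ we have $g=3n/2$ by Theorem \ref{thm:strassen}. Hence $\rho_2=1$ and $\rho_3\leq3/2$. The lower bound for $c_{2p+1}$ follows from Theorem \ref{thm:clifford} as $\ell\to\infty$. The other inequalities follow from \eqref{eq:ratio} and the monotonicity of $\rho_m$.
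\end{proof}

The same examples measure how far the cactus rank of a tensor can be from that of its linear series.

\begin{cor}
One has $\gcr(T)\leq\cac(T)\leq2\gcr(T)$. The factor $2$ is optimal, even if $\cac(T)$ is replaced by the border cactus rank in the second inequality.
\end{cor}
\begin{proof}
If $T$ lies in the span of a finite subscheme of $\PP(A)\times X$, then $E_T$ lies in the span of its image in $X$. This is the first inequality.

For the second, write $T$ as in \eqref{eq:T}. Let $R'=R\oplus R^*$ be the trivial square-zero extension of $R$ by the module $R^*$. The vector $f=a_1\otimes1+\sum_ia_i\otimes\lambda_i\in A\otimes R'$ reduces to $a_1$ modulo every maximal ideal. So $(f,\zeta)$ defines a morphism $\Spec R'\to\PP(A)\times X$, whose image has degree at most $2\dim R$. Define $\mu\in(R')^*$ by $\mu(u+\lambda)=\lambda(1)$ for $u\in R$ and $\lambda\in R^*$. Then $\mu(f\otimes\zeta)=T$, so $T$ lies in the span of that image.

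The case $m=1$ of Corollary \ref{cor:two}, applied to the variety $\PP(A)\times X$, shows that the border cactus rank is at least $b_\varphi(T)$. Optimality now follows from Theorem \ref{thm:clifford}.
\end{proof}

\paragraph{The range without loss.} We finally decide for which $m$ and $r$ the barrier holds with constant one.

\begin{teo}\label{thm:threshold}
Let $\dim A=m$ and $r\geq1$.
\begin{enumerate}
\item If $m\leq2$, or $r\leq7$, or $\dim X\leq2$, then $b_\varphi\leq r$ on $\mathfrak G_r$ for every $\varphi$.
\item Let $m\geq3$ and $r\geq8$. Let $X$ be $\PP^{r-1}\times\PP^{r-1}$, or any smooth variety of dimension at least $4$ embedded by a sufficiently high power of an ample line bundle. Then there are $T\in\mathfrak G_r$ and $\varphi$ with $b_\varphi(T)=r+1$. If $m\leq r$, one can also require $\dim E_T=m$.
\end{enumerate}
\end{teo}
\begin{proof}
1. The case $m\leq2$ is contained in Theorem \ref{thm:constant}. In the other two cases, every finite $Z\subset X$ of degree at most $r$ is smoothable. This is \cite{CEVV09} for $r\leq7$, and \cite{Fog68} for $\dim X\leq2$. Since $X$ is smooth, $Z$ is then a flat limit of reduced subschemes $Z_t\subset X$, see \cite{BJ17}. As $\langle Z\rangle\subset\lim\langle Z_t\rangle$, every tensor in $A\otimes\langle Z\rangle$ has border rank at most $r$. The same then holds on all of $\mathfrak G_r$.

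2. Let $R=R_\gamma\times\C^{r-8}$, with $R_\gamma$ as in Example \ref{es:eight}. Its local factors have embedding dimension at most $4$, so $X$ is adapted to $R$. Extend $\lambda_1$ by the sum of the coordinates on $\C^{r-8}$, and extend $\lambda_2,\lambda_3$ by zero. Choose $\lambda_4,\ldots,\lambda_m$ arbitrarily, with all the $\lambda_i$ independent if $m\leq r$. Let $B_1,B_2,B_3$ be the Koszul matrices for $p=1$, and put $B_i=0$ for $i>3$.

Then $\sum_iB_i\otimes H_i$ is the direct sum of the matrix of Example \ref{es:eight} and $r-8$ copies of $B_1$. Its rank is $18+2(r-8)=2r+2$, and $\crk B=2$. Lemma \ref{lem:realize} gives the claim.
\end{proof}

In the second case, the minors of $\varphi$ of size $2r+1$ vanish on the $r$-th secant variety of $\PP(A)\times X$, and some of them do not vanish on $\mathfrak G_r$. If one fixes the dimension of $X$, the theorem leaves only threefolds undecided.

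\begin{question}
Is there a smooth threefold $X$ and a rank method $\varphi$ on $\PP(A)\times X$ such that $b_\varphi(T)>\gcr(T)$ for some $T$?
\end{question}

An affirmative answer would give a determinantal certificate that some finite subscheme of $\mathbb A^3$ is not smoothable.

\end{document}
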